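\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question1}{Question 1}
\newtheorem*{question2}{Question 2}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}

\title{Two rigidity theorems for the real and complex fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every infinite field interpretable in a noiseless NIP expansion of $(\R,<,+)$ is isomorphic to $\R$ or $\C$. This answers a question of Hieronymi, Nell and Walsberg. We also show that in a strongly minimal expansion of the complex field, every definable set that is closed in the Euclidean topology is Zariski closed. So Zilber's conjecture on strongly minimal expansions of algebraically closed fields, though false in general, holds for expansions of $\C$ by closed sets.
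\end{abstract}

\maketitle

\section{Introduction}

O-minimality leaves little room for unusual fields. An infinite field definable in an o-minimal expansion of the real line is isomorphic to $\R$ or $\C$ by Pillay \cite{P88}. By Peterzil and Starchenko \cite{PS01}, no proper strongly minimal expansion of the complex field is definable in an o-minimal expansion of the real field. In this paper we prove both statements under much weaker topological hypotheses.\newline

\noindent Let $\calR$ be an expansion of $(\R,<,+)$. We call $\calR$ \textbf{noiseless} if every definable subset of $\R$ has interior or is nowhere dense. We say that $\calR$ is \textbf{NIP} if no formula has the independence property in $\calR$. O-minimal expansions have both properties, as do $(\R,<,+,\mathbb{Z})$ and $(\R,<,+,\cdot,2^{\mathbb{Z}})$. Hieronymi, Nell and Walsberg asked the following.

\begin{question1}[{\cite{HNW}}]
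Suppose that $\calR$ is noiseless and NIP. Must an infinite field interpretable in $\calR$ be isomorphic to $\R$ or to $\C$?
\end{question1}

\noindent We show in Theorem \ref{thm:fields} that the answer is yes. Outside the o-minimal setting, the closest earlier result is recorded in \cite{HNW}: by work of Fornasiero, the conclusion holds for \emph{uncountable} fields in \emph{d-minimal} expansions. That left countable fields open even in the d-minimal case. Neither hypothesis of Question 1 can be dropped. The real field with a predicate for the real algebraic numbers is NIP \cite{GH11}, and Friedman, Kurdyka, Miller and Speissegger \cite{FKMS} built a noiseless expansion of the real field that interprets $\Q$.\newline

\noindent The main task is to exclude fields that live on nowhere dense sets. We give the additive group of such a field a second order, which is translation invariant and can be added to $\calR$ without losing NIP. We then obtain the independence property by comparing the new order topology with the Euclidean one. This part of the argument applies to every NIP expansion of $(\R,<,+)$.\newline

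\noindent A structure is \textbf{strongly minimal} if in all of its elementary extensions every definable unary set is finite or cofinite. Zilber conjectured that an algebraically closed field has no proper strongly minimal expansion, and Hrushovski \cite{H92} refuted this. His examples can be realized on $\C$, but their construction takes no account of the topology. On the other hand, the conjecture holds for expansions of $\C$ by semialgebraic sets by Marker \cite{M90}, and for expansions by sets definable in an o-minimal expansion of the real field by \cite{PS01}. These results leave the following case undecided, although we do not know of a place where it is posed in this form.

\begin{question2}
Does the complex field have a proper strongly minimal expansion by closed sets, or by continuous functions?
\end{question2}

\noindent It does not. Theorem \ref{thm:closed} says that in a strongly minimal expansion of $\C$, the Euclidean closure and the Zariski closure of a $\sigma$-compact definable set agree. No smoothness or cell decomposition is assumed. We have not been able to decide whether there is a proper strongly minimal expansion of $\C$ by Borel sets.

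\subsection*{Notation} Definable means definable with parameters. Topological terms refer to the Euclidean topology unless another one is specified, and $\|\cdot\|$ is the supremum norm. A subset of $\R^n$ is \textbf{thin} if each of its $n$ coordinate projections to $\R$ is nowhere dense. Given a structure with universe $M$, a subset of $M^n$ is \textbf{externally definable} if it is the intersection of $M^n$ with a set definable in an elementary extension.

\section{Question 1}

In this section we prove the following.

\begin{thm}\label{thm:fields}
Let $\calR$ be a noiseless NIP expansion of $(\R,<,+)$. Every infinite division ring interpretable in $\calR$ is isomorphic to $\R$, to $\C$, or to the quaternions.
\end{thm}

\noindent We need three known results.

\begin{fact}[Shelah \cite{Sh09}]\label{fact:shelah}
The expansion of an NIP structure by all externally definable sets is NIP.
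\end{fact}

\begin{fact}[Dudley \cite{D78}]\label{fact:dudley}
Let $\mu$ be a finitely additive probability measure on the power set of a set $X$. Every family of subsets of $X$ of finite VC-dimension is totally bounded in the pseudometric $\mu(A\triangle B)$.
\end{fact}

\noindent This is usually stated for countably additive measures, with a bound on the size of $\varepsilon$-separated subfamilies that does not depend on the measure. The version above follows by restricting $\mu$ to finite algebras. It applies to every definable family in an NIP structure.

\begin{fact}[Pontryagin \cite{Po32}]\label{fact:pont}
A connected, locally compact, Hausdorff topological division ring is isomorphic to $\R$, to $\C$, or to the quaternions.
\end{fact}

\subsection{Thin fields}

Noiselessness is not used in this subsection. The first two lemmas are versions of arguments of Hieronymi and Walsberg \cite{HW18} and Walsberg \cite{W22}.

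\begin{lemma}\label{lem:ip}
Suppose that a structure defines a densely ordered abelian group $(G,+,\prec)$, a nonempty set $Z\subseteq G$, and a family $(D_s)$ of subsets of $Z$ that is directed under inclusion. Give $Z$ the topology induced by the order topology of $G$. If each $D_s$ is nowhere dense in $Z$ and $\bigcup_s D_s$ is dense in $Z$, then the structure is not NIP.
\end{lemma}
\begin{proof}
For $a\succ 0$ put $B_{s,a}:=Z\cap(D_s+(-a,a))$. This is a definable family of open subsets of $Z$. Let $O_1,\dots,O_k$ be nonempty open subsets of $Z$. Choose $s$ such that $D_s$ meets every $O_i$, and choose $z_i\in O_i$ outside the closure of $D_s$. Take $a\succ0$ such that $D_s$ misses all the intervals $(z_i-2a,z_i+2a)$. Then $B_{s,a}$ meets $O_i$ and misses $(z_i-a,z_i+a)$. So $O_i\cap B_{s,a}$ and $O_i\setminus B_{s,a}$ have interior in $Z$ for each $i$.

By induction we find, for every $m$, members $B_1,\dots,B_m$ of the family such that all $2^m$ cells of their Venn diagram have interior in $Z$. This is the independence property.
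\end{proof}

\begin{lemma}\label{lem:isolated}
If $\calR$ is NIP, then every nonempty thin definable set $X\subseteq\R^n$ has an isolated point.
\end{lemma}
\begin{proof}
Let $n=1$ and suppose that $X$ has no isolated point. After intersecting with an open interval, we may assume that $X$ is bounded. Its closure $Z$ is compact, nowhere dense, and has no isolated point. For $s>0$ let
\[
D_s:=\{z\in Z : (z,z+s)\cap Z=\emptyset\}.
\]
This set is finite, hence nowhere dense in $Z$. If $z\in Z$, there are $w>z$ outside $Z$ arbitrarily close to $z$, and the maximum of $Z\cap[z,w]$ lies in some $D_s$. Thus $\bigcup_sD_s$ is dense in $Z$, contradicting Lemma \ref{lem:ip}.

For $n>1$, take an isolated point of the first coordinate projection of $X$ and, by induction, an isolated point of the fiber above it.
\end{proof}

\noindent The next lemma provides the second order. Behind it is the connectedness of the additive group of an infinite NIP field, as in Kaplan, Scanlon and Wagner \cite{KSW}. We give a direct proof of what we need.

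\begin{lemma}\label{lem:order}
Suppose that an NIP structure defines an infinite field $K$ and a linear order $<$ on the set $K$. Then there is an externally definable linear order $\prec$ on $K$ such that $(K,+,\prec)$ is a densely ordered abelian group.
\end{lemma}
\begin{proof}
The group of maps $x\mapsto ax+b$ with $a\in K^\times$ and $b\in K$ is solvable, hence amenable. So it preserves a finitely additive probability measure $\mu$ on the power set of $K$. We claim that
\begin{equation}\label{eq:inv}
\mu\big(Y\triangle(Y+b)\big)=0\quad\text{for all definable $Y\subseteq K$ and all $b\in K$.}
\end{equation}
Fix $Y$ and $\varepsilon>0$. By Fact \ref{fact:dudley}, the sets $aY+b$ fall into finitely many classes of diameter at most $\varepsilon$. Choose $a_1,\dots,a_k\in K^\times$ such that each $aY$ is in the class of some $a_iY$. As $K$ is infinite, there are $b\neq b'$ such that $a_iY+b$ and $a_iY+b'$ lie in the same class for every $i$. Put $c:=b-b'$. By translation invariance and the triangle inequality,
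\[
\mu\big(aY\triangle(aY+c)\big)\leq3\varepsilon\quad\text{for all }a\in K^\times.
\]
Dividing by $a$ gives $\mu(Y\triangle(Y+c/a))\leq 3\varepsilon$. Since $c/a$ runs through $K^\times$ and $\varepsilon$ was arbitrary, \eqref{eq:inv} follows.

Let $\calU$ be an ultrafilter on $K$ containing all sets of measure $1$, and define
\[
a\prec b\quad:\Longleftrightarrow\quad\{x\in K: x+a<x+b\}\in\calU.
\]
This is a linear order, and it is translation invariant by \eqref{eq:inv}. It is externally definable, using a realization of the type determined by $\calU$ as a parameter. An ordered group is torsion-free, so $K$ has characteristic $0$. Therefore $(K,+)$ is divisible and $\prec$ is dense.
\end{proof}

\begin{prop}\label{prop:thin}
If $\calR$ is NIP, then $\calR$ defines no infinite division ring whose universe is thin.
\end{prop}
\begin{proof}
Suppose that $K\subseteq\R^n$ is such a division ring. If every element of $K^\times$ has finite order, then $K$ is commutative by Jacobson's theorem. Otherwise the center of the centralizer of an element of infinite order is an infinite definable subfield. So we may assume that $K$ is a field.

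Apply Lemma \ref{lem:order} to the lexicographic order on $K$. By Fact \ref{fact:shelah} we may assume that the resulting order $\prec$ is definable in $\calR$. For real $r,s>0$, let $D_{r,s}$ be the set of all $x\in K$ such that $\|x\|\leq r$ and some open $\prec$-interval around $x$ contains no other point whose distance to $x$ in $\R^n$ is less than $s$. These sets form a definable directed family.

Cover $[-r,r]^n$ by finitely many sets of diameter less than $s$. Each of them meets $D_{r,s}$ in a set that is discrete in the $\prec$-topology. That topology has no isolated points, so its discrete subsets are nowhere dense. Hence $D_{r,s}$ is nowhere dense in the $\prec$-topology.

On the other hand, a nonempty open $\prec$-interval is definable and thin. By Lemma \ref{lem:isolated} it has a point that is isolated in the Euclidean topology, and such a point lies in some $D_{r,s}$. So $\bigcup_{r,s}D_{r,s}$ is $\prec$-dense in $K$. This contradicts Lemma \ref{lem:ip}.
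\end{proof}

\subsection{Definable maps}

\emph{For the rest of this section, $\calR$ is noiseless and NIP.} The next two lemmas follow Miller \cite{Mi05,Mi06}. We include the proofs because multiplication need not be definable in $\calR$.

\begin{lemma}\label{lem:baire}
Let $U\subseteq\R^m$ be nonempty, open and definable.
\begin{enumerate}
\item Every definable subset of $\R^m$ has interior or is nowhere dense.
\item If $U$ is a countable union of definable sets, then one of them has interior.
\item Every definable $f:U\to\R^n$ is continuous on some open box.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $m$, (1) implies (2) by the Baire category theorem. We prove (1) by induction on $m$, the case $m=1$ being noiselessness. Suppose that a definable $A\subseteq\R^{m+1}$ has no interior but is dense in an open box $B\times I$. For each $x\in B$, some open interval $J\subseteq I$ with rational endpoints is contained in or disjoint from the fiber $A_x$. By (2) for $m$, there are such a $J$ and an open box $B'\subseteq B$ for which $B'\times J$ is contained in or disjoint from $A$. Both are impossible.

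By (1), the boundary of a definable set is nowhere dense. The map $f$ is continuous at each point outside the boundaries of the preimages of rational boxes. So its set of points of continuity is dense in $U$. This set is definable, and (3) follows from (1).
\end{proof}

\begin{lemma}\label{lem:choice}
For every definable family $(A_t)$ of nonempty subsets of $\R^n$ there is a definable map $t\mapsto e(t)\in A_t$ such that $e(t)$ depends only on the set $A_t$. In particular, every structure interpretable in $\calR$ is isomorphic to a definable one.
\end{lemma}
\begin{proof}
Choosing one coordinate at a time, we may assume $n=1$. Given a nonempty definable $A\subseteq\R$, let $p:=\inf\{|x|:x\in A\}$ and $A':=A\cap(-p-1,p+1)$. If $A'$ has interior, let $I$ be the set of midpoints of the components of its interior. If not, let $I$ be the set of isolated points of $A'$, which is nonempty by Lemma \ref{lem:isolated}. In both cases $I$ is a nonempty bounded discrete subset of $A$. For $x\in I$ let $\rho(x):=\min\{1,\operatorname{dist}(x,I\setminus\{x\})\}$. The set of $x\in I$ with $2\rho(x)>\sup\rho$ is finite and nonempty, and we choose its least element. Each step is uniformly definable.
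\end{proof}

\noindent We deduce a topological form of the constant rank theorem.

\begin{lemma}\label{lem:rank}
Let $U\subseteq\R^m$ be nonempty and open, and let $f:U\to\R^n$ be definable. There are a nonempty open $U'\subseteq U$, an integer $k\geq 0$, a definable continuous open map $s:U'\to\R^k$, and a definable injection $g:s(U')\to\R^n$ such that $f=g\circ s$ on $U'$.
\end{lemma}
\begin{proof}
We first note that a definable function $h$ on an interval is constant or injective on some subinterval. Indeed, we may assume that $h$ is continuous and not constant. Then its image contains an interval. By Lemmas \ref{lem:baire} and \ref{lem:choice}, $h$ has a continuous section on a smaller interval. The image of this section is an interval on which $h$ is injective.

Applying Lemma \ref{lem:baire}(2) to the countably many rational intervals, we get the following for any $i\leq m$.
\begin{itemize}
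\item[$(*)$] A definable real-valued function on an open box in $\R^m$ is, on some smaller open box, continuous and either independent of $x_i$ or injective in $x_i$.
\end{itemize}

By induction on $j\leq n$ we construct a definable homeomorphism $\varphi$ from an open box in $\R^m$ onto an open subset of $U$, and a set $S\subseteq\{1,\dots,m\}$, such that
\begin{itemize}
\item $f_1\circ\varphi,\dots,f_j\circ\varphi$ depend only on the coordinates $x_i$ with $i\in S$, and
\item each of these coordinates is equal to one of these functions.
\end{itemize}
For $j=0$ take an inclusion map and $S=\emptyset$. For the inductive step, shrink the box so that the conclusion of $(*)$ holds for $h:=f_{j+1}\circ\varphi$ and every $i\notin S$. If $h$ is independent of all these $x_i$, we keep $\varphi$ and $S$. Otherwise $h$ is injective in some $x_i$ with $i\notin S$. The map replacing $x_i$ by $h(x)$ is a continuous injection, so it is a homeomorphism onto an open set by invariance of domain. We compose $\varphi$ with its inverse, restrict to a box, and add $i$ to $S$.

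When $j=n$, let $s$ be $\varphi^{-1}$ followed by the projection to the coordinates in $S$. Then $f$ and $s$ have the same fibers on the image of $\varphi$, which gives $g$.
\end{proof}

\subsection{A locally compact topology}

As in \cite{P88}, we finish by putting a manifold topology on the division ring. Cell decomposition is not available, so we build the topology from a single chart.

\begin{proof}[Proof of Theorem \ref{thm:fields}]
By Lemma \ref{lem:choice} it is enough to consider an infinite definable division ring $K\subseteq\R^n$. In this proof, sums and products of elements of $K$ are taken in $K$.

Let $d$ be maximal such that there is a definable injection $c:U\to K$ from an open box $U\subseteq\R^d$. We have $d\leq n$ by Lemma \ref{lem:baire}(3) and invariance of domain. By Proposition \ref{prop:thin} and noiselessness, some coordinate projection of $K$ has interior. So $d\geq1$ by Lemma \ref{lem:choice}.

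For a definable map $f:V\to K$ on an open box and $v\in V$, let $\calF(f,v)$ be the filter on $K$ generated by the sets $f(W)-f(v)$, where $W$ ranges over the neighborhoods of $v$ in $V$.\newline

\noindent\emph{Claim. For every such $f$ and every open box $U_0\subseteq U$, there are open boxes $U_1\subseteq U_0$ and $V_1\subseteq V$ such that $\calF(c,u)\subseteq\calF(f,v)$ for all $u\in U_1$ and $v\in V_1$.}

By Lemma \ref{lem:rank} we can write $c(u)+f(v)=g(s(u,v))$ on a box $U_1\times V_1$, where $s$ is a continuous open map to $\R^k$ and $g$ is a definable injection. Maximality of $d$ gives $k\leq d$. For each $v$, the map $s(\cdot,v)$ is injective because $c$ is. By invariance of domain, $k=d$ and this map is open. Let $W\subseteq U_1$ be a neighborhood of $u$. Then $s(W\times\{v\})$ is a neighborhood of $s(u,v)$. So for all $v'$ close to $v$ there is $u'\in W$ with $s(u,v')=s(u',v)$, and hence
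\[
f(v')-f(v)=c(u')-c(u)\in c(W)-c(u).
\]
This proves the Claim.\newline

\noindent Apply the Claim to $f=c$ to get $U_1$ and $V_1$. Apply it again with $V_1$ in place of $U_0$ and $c|_{U_1}$ in place of $f$. We obtain open boxes $U_2,V_2$ such that $\calF(c,u)=\calF(c,v)$ for all $u\in U_2$ and $v\in V_2$. Replacing $U$ by $U_2$, we may assume that $\calF:=\calF(c,u)$ does not depend on $u$. The Claim now gives:
\begin{itemize}
\item[$(\dagger)$] For every definable $f:V\to K$ on an open box, there is $v\in V$ with $\calF\subseteq\calF(f,v)$.
\end{itemize}
Taking $f(u,u')=c(u)-c(u')$ in $(\dagger)$, we see that for each $N\in\calF$ there is $N'\in\calF$ with $N'-N'\subseteq N$. Since $c$ is injective, $\bigcap\calF=\{0\}$. Thus $\calF$ is the neighborhood filter of $0$ for a Hausdorff group topology $\tau$ on $(K,+)$. As $\calF=\calF(c,u)$ for all $u$, the map $c$ is a homeomorphism onto a $\tau$-open set. So $(K,\tau)$ is locally homeomorphic to $\R^d$.

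By $(\dagger)$, every definable map from an open box to $(K,\tau)$ is continuous at some point. Using the chart $c$, we conclude that every definable map from $K$, $K^\times$ or $K^2$ to $K$ is $\tau$-continuous at some point. The maps $x\mapsto ax$ and $x\mapsto xa$ are additive, so they are continuous everywhere. The identity
\[
(p+x)(q+y)=pq+py+xq+xy
\]
shows that multiplication is continuous at $(p,q)$ if and only if it is continuous at $(0,0)$. Hence it is continuous everywhere. Inversion is continuous at one point of $K^\times$, and so at all of them, because $(ax)^{-1}=x^{-1}a^{-1}$.

Thus $(K,\tau)$ is a locally compact topological division ring. The connected component of $0$ is an ideal, and it is nonzero because $d\geq1$. So $K$ is connected, and Fact \ref{fact:pont} applies.
\end{proof}

\section{Question 2}

Let $\calC$ be a strongly minimal expansion of $(\C,+,\cdot)$. In this section definability refers to $\calC$.

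\begin{thm}\label{thm:closed}
If $X\subseteq\C^n$ is definable and $\sigma$-compact, then its Euclidean closure is equal to its Zariski closure.
\end{thm}

\noindent Passing to a reduct, we may assume that the language is countable. Then $\calC$ is saturated, and it remains so when we name finitely many parameters. We write $\rk$ for Morley rank. On tuples this is the dimension given by the pregeometry $\acl$, so it is additive. A tuple $a\in\C^n$ is \textbf{generic} over a countable set $B$ if $\rk(a/B)=n$. When $B$ is not mentioned, it is empty.

All generic $n$-tuples over $B$ have the same type over $\acl(B)$. They are dense in $\C^n$, since their coordinates can be chosen one after another outside countable sets. The Zariski closure of a $B$-definable set is fixed by all automorphisms of $\calC$ over $B$. Hence it is defined over the field $\dcl(B)$, and its irreducible components are defined over $\acl(B)$.

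\subsection{Plane curves}

The main case is the following.

\begin{prop}\label{prop:curve}
A $\sigma$-compact definable set $X\subseteq\C^2$ with $\rk X\leq 1$ is contained in an algebraic curve.
\end{prop}

\noindent Suppose that $X$ is a counterexample. Since $X$ has finite Morley degree, only finitely many irreducible algebraic curves have infinite intersection with it. Removing these curves preserves $\sigma$-compactness. So we may assume that $X$ is infinite, is $\emptyset$-definable, and meets every algebraic curve in a finite set. In particular, a point of $X$ on an algebraic curve is algebraic over the coefficients of that curve. We will show that a generic curve of degree $d$ meets $X$ in at least quadratically many points, but also in at most linearly many.

Let $X^*$ be the set of points of $X$ of rank $1$. Let $\ell_{a,b}$ be the line $x=ay+b$, and call it generic if $(a,b)$ is generic. A polynomial of degree at most $d$ is generic if its tuple of coefficients is.

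\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item If $\ell_{a,b}$ contains a point $z\in X^*$ and $a$ is generic over $z$, then $\ell_{a,b}$ is generic.
\item If $\ell_{a,b}$ contains two independent points of $X^*$, then it is generic.
\item For $d\geq1$, a generic polynomial $P(x,y)$ of degree at most $d$ has at least $d(d+3)/2$ zeros in $X$. All its zeros in $X$ lie in $X^*$ and are pairwise independent.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), a tuple of rank $2$ is algebraic over $(a,b)$.

For (3) put $D:=d(d+3)/2$, so that $P$ has $D+1$ coefficients. Take independent $z_1,\dots,z_D\in X^*$. By linear algebra, they are zeros of a nonzero polynomial $P_1$ of degree at most $d$ with coefficients in the field they generate. Let $\lambda$ be generic over the $z_i$. The $z_i$ are algebraic over $\lambda P_1$, and therefore so are $P_1$ and $\lambda$. Thus $\lambda P_1$ has rank $D+1$. It has the same type as $P$, so $P$ has at least $D$ zeros in $X$.

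Two distinct zeros $z,z'\in X$ impose two independent linear conditions on $P$. Hence $D+1=\rk(P)\leq\rk(z,z')+D-1$, and $\rk(z,z')=2$.
\end{proof}

\noindent All generic lines meet $X$ in the same number $N\geq1$ of points. Fix a generic $\theta\in\C$, put $u:=x-\theta y$, and use $(u,y)$ as coordinates on $\C^2$. Genericity and independence still refer to the original coordinates and the empty parameter set. The Baire category argument that opens the next proof comes from the study of sets meeting every real line in exactly $n$ points, see \cite{L68,BDM}. Counting intersections in order to control the topology of a strongly minimal curve is familiar from the o-minimal setting, see for example \cite{HK08}.

\begin{lemma}\label{lem:graphs}
There are an open disc $\Delta\subseteq\C$, bounded continuous functions $f_1,\dots,f_N:\Delta\to\C$, and a constant $L$ such that:
\begin{enumerate}
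\item The set $\{(u,y)\in X:u\in\Delta\}$ is the disjoint union of the graphs of the $f_i$.
\item Every $(u,y)\in X^*$ satisfies $|y|\leq L(1+|u|)$.
\item If $(u,y)$ and $(u',y')$ are independent points of $X^*$ on the same graph, then $|y-y'|\leq L|u-u'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By strong minimality, for all but finitely many $b$ the line $u=b$ meets $X$ in exactly $N$ points. Write $X$ as an increasing union of compact sets $K_j$. Let $F_j$ be the set of $b$ such that $K_j$ contains $N$ points on the line $u=b$ with mutual distances at least $1/j$. The sets $F_j$ are closed and their union is cofinite. So some $F_j$ contains a closed disc $E=\{u:|u-u_0|\leq4r\}$ that avoids the exceptional values of $b$.

Over $E$, each fiber of $X$ consists of exactly $N$ points of $K_j$ with mutual distances at least $1/j$. If $b_k\to b$ in $E$, then any subsequential limit of the fibers over $b_k$ is an $N$-element subset of the fiber over $b$, and so is the whole fiber. Thus the fibers vary continuously. After shrinking $E$, the part of $X$ over $E$ is a disjoint union of graphs of continuous functions $f_1,\dots,f_N$. Let $M>0$ bound all $|f_i|$, and put $\varepsilon:=r/M$ and $\Delta:=\{u:|u-u_0|<r\}$. Then (1) holds.

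Call the line $u=\alpha y+b$ \emph{steep} if $|\alpha|\leq\varepsilon$ and $|b-u_0|\leq2r$. For such a line, $u\mapsto\alpha f_i(u)+b$ maps $E$ into itself, so it has a fixed point by Brouwer's theorem. Hence a steep line meets each of the $N$ graphs over $E$. By the definition of $N$, \emph{a steep generic line meets each graph exactly once and contains no other point of $X$.}

Suppose that $(u,y)\in X^*$ and $|u-u_0|<\varepsilon|y|$. Choose $\alpha$ very close to $(u-u_0)/y$ such that $\theta+\alpha$ is generic over this point. The line through the point with this $\alpha$ is steep, and it is generic by Lemma \ref{lem:generic}(1). So the point lies on one of the graphs, and $|y|\leq M$. Therefore $|y|\leq M+|u-u_0|/\varepsilon$ on all of $X^*$, which gives (2).

Finally, take two points as in (3) and suppose that $|u-u'|\leq\varepsilon|y-y'|$. The line through them has $|\alpha|\leq\varepsilon$ and $|b-u_0|\leq r+\varepsilon M=2r$. It is steep, it is generic by Lemma \ref{lem:generic}(2), and it meets one graph twice. This is impossible, so (3) holds whenever $L\geq1/\varepsilon$.
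\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Choose $d\geq 1$ with $(d+3)/2>N$. Let $P_0(u)$ be a polynomial of degree $d$ with $d$ distinct roots, all in $\Delta$. Take generic polynomials $P_k$ of degree at most $d$ such that the coefficients of $Q_k:=P_k-P_0$ tend to $0$.

By Lemma \ref{lem:graphs}(2), there are $\eta_k\to0$ such that $|Q_k(u,y)|\leq\eta_k(1+|u|)^d$ on $X^*$. Outside any neighborhood of the roots of $P_0$, the function $|P_0(u)|/(1+|u|)^d$ is bounded away from $0$. So the $u$-coordinates of the zeros of $P_k$ in $X^*$ approach the set of roots of $P_0$ uniformly. In particular, for large $k$ these zeros lie on the $N$ graphs.

By Lemma \ref{lem:generic}(3) there are more than $dN$ such zeros, and they are pairwise independent. So two of them lie on the same graph and near the same root. After passing to a subsequence, we have a root $u_*$ of $P_0$ and independent zeros $(u_k,y_k)$, $(u_k',y_k')$ of $P_k$ on a common graph, with $u_k,u_k'\to u_*$. Then $u_k\neq u_k'$ and
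\[
\frac{|P_0(u_k)-P_0(u_k')|}{|u_k-u_k'|}=\frac{|Q_k(u_k,y_k)-Q_k(u_k',y_k')|}{|u_k-u_k'|}.
\]
The left side tends to $|P_0'(u_*)|\neq0$. The points stay in a bounded set, so the right side tends to $0$ by Lemma \ref{lem:graphs}(3). This is a contradiction.
\end{proof}

\subsection{Higher dimensions}

\begin{prop}\label{prop:dim}
If $X\subseteq\C^n$ is definable and $\sigma$-compact and $\rk X\leq r$, then the Zariski closure of $X$ has dimension at most $r$.
\end{prop}
\begin{proof}
We use induction on $r$. Coordinate projections preserve the hypotheses, so it suffices to assume $n=r+1$ and to show that $X$ is not Zariski dense. The case $r=0$ is clear, and $r=1$ is Proposition \ref{prop:curve}. Let $\rk X=r\geq2$. Partition $X$ into definable sets $X_1,\dots,X_m$ of rank $r$ and Morley degree $1$, and name their parameters. It is enough to find algebraic hypersurfaces $H_i$ with $\rk(X_i\cap H_i)=r$. Indeed, $X\setminus\bigcup_iH_i$ is then $\sigma$-compact of rank less than $r$, and the induction hypothesis applies to it.

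Fix $i$ and a point of $X_i$ of rank $r$. After permuting coordinates, write it as $(a,t,y)$, where $a\in\C^{r-1}$ and $(a,t)$ is generic. The fiber $X_a\subseteq\C^2$ is $\sigma$-compact of rank $1$. By Proposition \ref{prop:curve}, $(t,y)$ lies on an irreducible algebraic curve $\Gamma$ defined over $\acl(a)$. Let $e$ be its degree.

Choose $\bar t=(t_0,\dots,t_{e^2})$ generic over $(a,t,y)$, and choose $y_l$ such that $(t_l,y_l)$ has the same type as $(t,y)$ over $\acl(a)$. These $e^2+1$ points lie on $\Gamma$. By B\'ezout's theorem, $\Gamma$ is the only curve of degree at most $e$ through them. So $\Gamma$ is defined over the field generated by the $t_l$ and $y_l$.

Put $F:=\acl(\bar t)$. The point $(a,y_l)$ belongs to
\[
\{(a',y')\in\C^{r-1}\times\C:(a',t_l,y')\in X\},
\]
which is $\sigma$-compact of rank at most $r-1$. By induction, $(a,y_l)$ is a zero of a nonzero polynomial over $F$. Since $a$ is generic over $F$, it follows that $y_l$ lies in the field-theoretic algebraic closure of $F(a)$. So $\Gamma$ is defined over this algebraic closure, and $F(a,t,y)$ has transcendence degree at most $r$ over $F$. Hence $(a,t,y)$ lies on a hypersurface $H_i$ defined over $F$. As $\rk(a,t,y/F)=r$, we get $\rk(X_i\cap H_i)=r$.
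\end{proof}

\begin{lemma}\label{lem:dense}
Let $V\subseteq\C^n$ be an irreducible algebraic variety of dimension $r$. Every definable $Y\subseteq V$ of rank $r$ is dense in $V$.
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. Let $O\subseteq V$ be nonempty and open.

Suppose that $r=1$ and $Y$ misses $O$. Choose a smooth point $p\in O$. By the Riemann--Roch theorem, the smooth projective model of $V$ carries a nonconstant rational function whose only pole is $p$. It maps the smooth points of $V$ that lie in $Y$ onto an infinite bounded definable subset of $\C$. This contradicts strong minimality.

Now let $r\geq2$. By Noether normalization and Bertini's theorem, there are linear forms $\lambda_1,\dots,\lambda_r$ such that $(\lambda_1,\dots,\lambda_r):V\to\C^r$ is finite and the fibers of $\pi:=(\lambda_1,\dots,\lambda_{r-1}):V\to\C^{r-1}$ over a nonempty Zariski open set are irreducible curves. Name parameters for $Y$ and all these data. If $z\in Y$ has rank $r$, then $\pi(z)$ is generic and $z$ is not algebraic over $\pi(z)$. So for every generic $w\in\C^{r-1}$, the irreducible curve $\pi^{-1}(w)$ has infinite intersection with $Y$.

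The map $\pi$ is a submersion on a nonempty Zariski open subset of $V$, and this subset meets $O$. So $\pi(O)$ has interior and contains a generic $w$. By the case $r=1$, the set $Y$ meets $O\cap\pi^{-1}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $V_1,\dots,V_m$ be the irreducible components of the Zariski closure of $X$. The set $X_i:=X\setminus\bigcup_{j\neq i}V_j$ is definable, $\sigma$-compact, and Zariski dense in $V_i$. Proposition \ref{prop:dim} gives $\rk X_i\geq\dim V_i$. The reverse inequality holds because field-theoretic algebraic dependence implies dependence in $\calC$. By Lemma \ref{lem:dense}, $X_i$ is dense in $V_i$.
\end{proof}

\noindent This settles Question 2.

\begin{cor}
In a strongly minimal expansion of the complex field, every closed definable subset of $\C^n$ is algebraic, and every continuous definable function $\C^n\to\C$ is a polynomial.
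\end{cor}
\begin{proof}
Closed sets are $\sigma$-compact, so the first statement follows from Theorem \ref{thm:closed}. In particular, a continuous definable function has an algebraic graph. In characteristic $0$ this means that it agrees with a rational function on a dense set. By continuity, that rational function has no poles.
\end{proof}

\end{document}
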